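# Synthetic Channels Can Be Evaluated in Polylogarithmic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take a polar code of length $N$ over a binary-input channel, and pick any one of its synthetic channels. We show that its misdecoding probability can be computed deterministically, up to a factor $1\pm\varepsilon$, in time polynomial in $\log N$ and $1/\varepsilon$. For the Bhattacharyya parameter, the time is polynomial in $\log N$ and $\log(1/\varepsilon)$. The main tool is a substitute for degrading. Reducing a $q$-input channel to $L$ output letters by degrading loses $\Theta(L^{-2/(q-1)})$ of the mutual information in the worst case. If the new channel need only be more noisy than the old one, we show that the loss is $\exp(-\Theta(L^{1/(2(q-1))}))$.

## I. Introduction

A polar code of length $N=2^n$ is constructed by ranking $N$ synthetic channels according to their reliability. Arıkan [1, Section IX] observed that this is easy for the erasure channel, where any one synthetic channel is evaluated by $n$ scalar operations. He left open the efficient evaluation for other channels, whose synthetic channels have output alphabets exponential in $N$.

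The standard remedy is to run density evolution [2], and to degrade to $L$ output letters after every step [3], [4], [5]. For a fixed input alphabet size $q$, Kartowsky and Tal [6] proved that one such degradation loses $O(L^{-2/(q-1)})$ of the mutual information. This power law is optimal [7], and it also governs upgrading [8]. Recent work has improved the constants [9].

The resulting guarantee is an average over the $N$ indices. For a prescribed index and an additive error $\varepsilon$, it calls for an $L$ polynomial in $N/\varepsilon$; see also [10]. Moreover, the probabilities of interest are typically about $2^{-\sqrt N}$, so an additive error says little about them. Partial orders reduce the number of channels to be evaluated [11], but not the cost of an evaluation. We know of no earlier method that evaluates a prescribed synthetic channel of a general channel, with guaranteed accuracy, in time $N^{o(1)}$.

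We give a method that takes time polynomial in $\log N$ and has a small *relative* error. It has two ingredients. First, we replace degradedness by the less noisy order [12]. The power law then becomes a stretched exponential, and we determine the optimal power of $L$ in its exponent for every $q$. Second, we show that once a binary-input channel has been polarized far enough, a certain Fourier transform of it is, to high accuracy, simply squared or doubled at each further step.

Several tools are borrowed. The less noisy order was applied to polar codes in [13]. It was used for quantizing density evolution in [14], where one statistic is matched per interval. Local moment matching, and lower bounds through the rank of a trigonometric moment matrix, are used for Gaussian mixtures in [15]. Repeated Carathéodory reduction appears in [16], and geometric meshes are a standard source of stretched exponential rates in quadrature [17]. Complex-valued extensions of the Bhattacharyya parameter were used to study polarization in [18].

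## II. Preliminaries

The input alphabet $\mathcal X$ has a fixed size $q\ge2$, and $d\triangleq q-1$. The positive constants $c,C$ depend only on $q$, and may change from line to line. Logarithms are natural, and $\eta(p)\triangleq-p\log p$.

We identify a channel $W$ with the finite family of its *letters* $w_y\triangleq(W(y|x))_{x\in\mathcal X}$. These are non-negative vectors that sum to the all-ones vector $\mathbf 1$. Zero vectors are discarded. No symmetry is assumed.

Running times count bit operations. A channel given to an algorithm has rational entries, written as binary fractions, and its *size* $b$ is their total length. Thus, each positive entry is at least $2^{-b}$.

For an input distribution $P$, the mutual information is
$$
I(W,P)=\sum_y\eta(\langle P,w_y\rangle)-\sum_xP_x\,H(W(\cdot|x)).\tag{1}
$$
We compare two channels at all input distributions at once, through the pseudometric
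$$
D(W,Q)\triangleq\max_P|I(W,P)-I(Q,P)|.
$$
By [19], changing the law of $(X,Y)$ by at most $\delta\le1-1/q$ in total variation changes $H(X|Y)$ by at most $\delta\log(q-1)+\eta(\delta)+\eta(1-\delta)$. Hence, if $W(\cdot|x)$ and $Q(\cdot|x)$ are within total variation $\delta$ for every $x$, then
$$
D(W,Q)\le C\sqrt\delta.\tag{2}
$$

Let $Y$ and $Y'$ be the outputs of $W$ and $Q$. We say that $W$ is *less noisy* than $Q$, and write $Q\preceq W$, if $I(U;Y')\le I(U;Y)$ for every Markov chain $U-X-(Y,Y')$. This holds, in particular, if $Q$ is degraded with respect to $W$. Since $I(U;Y)=I(W,P_X)-\mathbb E\,I(W,P_{X|U})$, we have $Q\preceq W$ if and only if $I(W,\cdot)-I(Q,\cdot)$ is concave [20].

A concave function that vanishes at the vertices of the simplex is non-negative. Also, for any $P$, the uniform distribution $P_{\rm u}$ is a mixture in which $P$ has weight $1/q$. Thus, $Q\preceq W$ implies
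$$
D(W,Q)/q\le I(W,P_{\rm u})-I(Q,P_{\rm u})\le D(W,Q).\tag{3}
$$

A *transform* of arity $\ell$ is a rational channel $T$ that maps $u\in\mathcal X$ to $(x_1,\dots,x_\ell,s)$, where $x_j\in\mathcal X$ and $s$ is side information. The channel $T(V)$ maps $u$ to $(y_1,\dots,y_\ell,s)$, by sending the $x_j$ through independent copies of $V$. Every polarization kernel gives a finite set of transforms. For $\mathcal X=\{0,1\}$, those of Arıkan are
$$
V^-(y_1,y_2|u)=\tfrac12\sum_{v}V(y_1|u\oplus v)V(y_2|v),\qquad
V^+(y_1,y_2,s|u)=\tfrac12V(y_1|s\oplus u)V(y_2|u).
$$
The synthetic channel $W_N^{(i)}$ is obtained from $W$ by $n\ge1$ such steps, chosen by the binary digits of $i-1$. The Bhattacharyya parameter and the misdecoding probability are
$$
Z(V)\triangleq\sum_y\sqrt{V(y|0)V(y|1)},\qquad P_e(V)\triangleq\tfrac12\sum_y\min(V(y|0),V(y|1)).
$$

## III. Main results

We first state the law that replaces the power law.

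**Theorem 1.** *There are constants $c,C,L_0$, depending only on $q$, for which the following hold.*

*(a) For every $W$ and $L\ge L_0$, there are channels $Q^\downarrow\preceq W\preceq Q^\uparrow$, with at most $L$ letters each, such that*
$$
D(W,Q^\downarrow),\ D(W,Q^\uparrow)\le\exp\big(-cL^{1/(2d)}\big).
$$
*If $W$ has size $b$, they can be computed in time $\operatorname{poly}(b,L)$.*

*(b) For every $L\ge1$, there is a $W$ such that every channel $Q$ with at most $L$ letters satisfies*
$$
D(W,Q)\ge\exp\big(-CL^{1/(2d)}\big).
$$

Part (b) assumes no relation between $Q$ and $W$. If they are comparable, then by (3) it also bounds the loss at the uniform input, which is the figure of merit of [6], [7]. So the change of law is due to the change of order alone.

Applying part (a) after each transform gives an additive approximation, for every alphabet and every kernel.

**Corollary 2.** *Fix a finite set of transforms. Given $W$ of size $b$, transforms $T_1,\dots,T_n$ from this set, and $0<\varepsilon\le1/2$, one can compute in time $\operatorname{poly}(n,b,\log(1/\varepsilon))$ a rational channel $Q$ with $O((n+\log(1/\varepsilon))^{2d})$ letters such that*
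$$
D\big(T_n(\cdots T_1(W)\cdots),\,Q\big)\le\varepsilon.
$$

*Proof.* Let $\ell$ be the largest arity. We claim that
$$
D(T(V),T(V'))\le2\ell\,D(V,V').\tag{4}
$$
Replace the copies of $V$ by $V'$, one at a time. When treating copy $j$, let $R$ consist of the side information and the outputs of the other copies. Given $X_j$, the output $Y_j$ is independent of $(U,R)$. Hence,
$$
I(U;Y_j,R)=I(U;R)+I(X_j;Y_j|R)-I(X_j;Y_j|U,R).
$$
The law of $(U,R,X_j)$ does not depend on copy $j$. So the first term is unchanged. Each of the other two is an average of values $I(V,P)$, and changes by at most $D(V,V')$. This proves (4).

Put $\delta=\varepsilon(2\ell)^{-n}$ and $Q_0=W$. To obtain $Q_k$, apply Theorem 1(a) to $T_k(Q_{k-1})$, with $L=O(\log^{2d}(1/\delta))$. Then round all entries down to $O(\log(L/\delta))$ binary digits, and collect the remainders in one extra letter. By (2), suitable constants give $D(T_k(Q_{k-1}),Q_k)\le\delta$. By (4), the final error is at most $\delta\sum_{k<n}(2\ell)^k\le\varepsilon$. Owing to the rounding, every step acts on a channel of polynomial size. ∎

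The following is our main result. Its outputs are floating-point numbers, since they may be exponentially small in $N$.

**Theorem 3.** *Let $W$ be a binary-input channel of size $b$, let $N=2^n$, $1\le i\le N$, and $0<\varepsilon\le1/2$. A deterministic algorithm computes*

*(a) $Z(W_N^{(i)})$ up to a factor $1\pm\varepsilon$, in time $\operatorname{poly}(n,b,\log(1/\varepsilon))$;*

*(b) $P_e(W_N^{(i)})$ up to a factor $1\pm\varepsilon$, in time $\operatorname{poly}(n,b,1/\varepsilon)$.*

**Corollary 4.** *For any $k$, an information set of size $k$ whose union bound $\sum_iP_e(W_N^{(i)})$ is at most $1+\varepsilon$ times the minimum can be found in time $N\cdot\operatorname{poly}(n,b,1/\varepsilon)$. With $Z$ in place of $P_e$, the time is $N\cdot\operatorname{poly}(n,b,\log(1/\varepsilon))$.*

*Proof.* Apply Theorem 3 with $\varepsilon/3$ to every index, and keep the $k$ smallest estimates. ∎

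The difference between the two parts of Theorem 3 is inherent. A related fact, for products of non-identical distributions, is proved in [21].

**Proposition 5.** *If the time in Theorem 3(b) can be improved to $\operatorname{poly}(N,b,\log(1/\varepsilon))$, then every function in $\#\mathrm P$ is computable in polynomial time.*

We have not optimized the polynomials, and make no claim about practical running times. Relative accuracy is proved only for binary inputs and Arıkan's kernel.

## IV. Proof of Theorem 1

For part (a), we bound the ratios between the entries of a letter, and then match moments on dyadic cells. For part (b), we show that $D$ controls a Fourier transform of the channel, and apply a rank argument to that transform.

### A. Limiting the range

Let $m$ be an integer with $2^m\ge4q$. Call a channel *$m$-regular* if every non-zero entry of every letter $w$ exceeds $2^{-m}\|w\|_\infty$.

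**Lemma 6.** *For every $W$ there are $m$-regular channels $W^\downarrow\preceq W\preceq W^\uparrow$, both within distance $C2^{-m/2}$ of $W$ in $D$.*

*Proof.* Let $\theta=2q2^{-m}$, and let $\bar w_y$ be the mean of the entries of $w_y$. The letters of $W^\downarrow$ are $(1-\theta)w_y+\theta\bar w_y\mathbf 1$. This channel is degraded: with probability $\theta$, the output is redrawn from the distribution $(\bar w_y)_y$. The entries of its letter $y$ lie between $2^{1-m}\|w_y\|_\infty$ and $\|w_y\|_\infty$.

To form $W^\uparrow$, set to zero each entry of $w_y$ that is at most $2^{-m}\|w_y\|_\infty$. Give the mass removed from input $x$ to a new letter, used only by $x$. Redistributing the new letters recovers $W$, so $W$ is degraded with respect to $W^\uparrow$. The mass removed from an input is at most $2^{-m}\sum_y\|w_y\|_\infty\le q2^{-m}$.

In both cases, (2) gives the distance bound. ∎

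### B. Matching moments

**Lemma 7.** *Let $V$ be $m$-regular, and let $\delta=2^{-m}$. There is a channel $Q$ with at most $q(m+1)^d(m+2)^d$ letters that has the following property. Let $P$ be strictly positive, let $f$ be a quadratic form that is non-negative on $\mathbb R_{\ge0}^q$, and put*
$$
S_V\triangleq\sum_y\frac{f(v_y)}{\langle P,v_y\rangle}.
$$
*Then $S_Q\ge(1-\delta)S_V$ and $S_V\ge(1-\delta)S_Q$.*

*Proof.* Write $v_y=\lambda_y\hat v_y$, where $\lambda_y=\|v_y\|_\infty$. Sort the letters into cells. A cell specifies the first coordinate at which $\hat v_y$ equals $1$. For each of the other $d$ coordinates, it specifies which of the sets $\{0\}$ and $(2^{-j-1},2^{-j}]$, $0\le j<m$, contains that coordinate. There are at most $q(m+1)^d$ cells.

In each cell, choose weights $t_y\ge0$ such that
$$
\sum_yt_y\,p(\hat v_y)=\sum_y\lambda_y\,p(\hat v_y)\tag{5}
$$
for all polynomials $p$ of degree at most $m+1$ in the $d$ free coordinates. This is a feasible system of at most $(m+2)^d$ linear equations. By Carathéodory's theorem, it has a solution with at most that many non-zero weights. For rational data, such a solution is found in polynomial time [22, Chapter 14].

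The letters of $Q$ are the vectors $t_y\hat v_y$. By (5), applied to polynomials of degree at most one, they sum to $\mathbf 1$.

Let $a$ be the upper corner of a cell. On the cell, $s\triangleq\langle P,\hat v\rangle/\langle P,a\rangle$ lies in $[1/2,1]$. The polynomial
$$
p(\hat v)\triangleq\frac{f(\hat v)}{\langle P,a\rangle}\sum_{j<m}(1-s)^j=\big(1-(1-s)^m\big)\frac{f(\hat v)}{\langle P,\hat v\rangle}
$$
has degree at most $m+1$. Sum (5) over the cells, each with its own $p$. By homogeneity, the common value of the two sides lies both in $[(1-\delta)S_V,S_V]$ and in $[(1-\delta)S_Q,S_Q]$. ∎

*Proof of Theorem 1(a).* Let $P$ be strictly positive, and let $u$ have entries summing to zero. By (1), the second derivative of $I(V,\cdot)$ at $P$ in direction $u$ is $-F_V$, where
$$
F_V\triangleq\sum_y\frac{\langle u,v_y\rangle^2}{\langle P,v_y\rangle}.
$$
Thus, $Q\preceq V$ if and only if $F_Q\le F_V$ for all such $P$ and $u$; compare [23]. The noiseless channel has $F_{\rm id}=\sum_xu_x^2/P_x$.

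The quantity $F_V$ has the form $S_V$ of Lemma 7. So does $F_{\rm id}-F_V$, with
$$
f(v)=\langle P,v\rangle\sum_x\frac{u_x^2v_x}{P_x}-\langle u,v\rangle^2,
$$
which is non-negative by the Cauchy–Schwarz inequality.

Apply Lemma 7 to $V=W^\downarrow$. Let $Q^\downarrow$ output an erasure with probability $\delta$, and otherwise act as $Q$. Then $F_{Q^\downarrow}=(1-\delta)F_Q$, and so
$$
(1-\delta)^2F_V\le F_{Q^\downarrow}\le F_V.
$$
The right inequality gives $Q^\downarrow\preceq V\preceq W$. By the left one, $I(Q^\downarrow,\cdot)-(1-\delta)^2I(V,\cdot)$ is concave, and hence non-negative. Therefore $D(V,Q^\downarrow)\le2\delta\log q$.

Next, apply Lemma 7 to $V=W^\uparrow$. Let $Q^\uparrow$ reveal the input with probability $\delta$, and otherwise act as $Q$. Then $F_{\rm id}-F_{Q^\uparrow}=(1-\delta)(F_{\rm id}-F_Q)$, and so
$$
(1-\delta)^2(F_{\rm id}-F_V)\le F_{\rm id}-F_{Q^\uparrow}\le F_{\rm id}-F_V.
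$$
As before, $W\preceq V\preceq Q^\uparrow$ and $H(P)-I(Q^\uparrow,P)\ge(1-\delta)^2(H(P)-I(V,P))$. Therefore $D(V,Q^\uparrow)\le2\delta\log q$.

Both channels have at most $q(m+2)^{2d}$ letters. By Lemma 6, both are within $C2^{-m/2}$ of $W$. Taking $m=\lfloor(L/q)^{1/(2d)}\rfloor-2$ finishes the proof. ∎

### C. From mutual information to the Hellinger transform

Number the inputs $1,\dots,q$. For $\xi\in\mathbb R^d$, put $s_x=1/q+\mathrm i\xi_x$ for $x\le d$, and $s_q=1-\sum_{x\le d}s_x$. The *Hellinger transform* of $W$ is
$$
h_W(\xi)\triangleq\sum_y\prod_xW(y|x)^{s_x}.
$$
Letters with a zero entry contribute nothing. The next lemma is used both for the lower bound and for the algorithm.

**Lemma 8.** *For all $W$, $Q$ and $\xi$,*
$$
|h_W(\xi)-h_Q(\xi)|\le Ce^{C\|\xi\|_\infty}D(W,Q)^{1/(4q+2)}.
$$

*Proof.* For $t\in\mathbb R_{\ge0}^q$, let
$$
G(t)\triangleq\int_0^\infty\prod_x(1-e^{-\lambda t_x})\frac{d\lambda}{\lambda^2}
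=\sum_{S\subseteq\mathcal X}(-1)^{|S|+1}\,\eta\Big(\sum_{x\in S}t_x\Big).\tag{6}
$$
To see the equality, expand the product and use
$$
\int_0^\infty\big(e^{-\lambda a}-1+a(1-e^{-\lambda})\big)\frac{d\lambda}{\lambda^2}=a\log a.
$$
Since $q\ge2$, the terms that are affine in $a$ cancel in the alternating sum.

For $v\in\mathbb R^d$, let $p=(e^{v_1},\dots,e^{v_d},1)$, and let $\bar p$ be the geometric mean of its entries. With $\circ$ denoting the entrywise product, define
$$
G_W(v)\triangleq\frac1{\bar p}\sum_yG(p\circ w_y).
$$
Recall that $\int_0^\infty(1-e^{-at})t^{-s-1}dt=a^s\Gamma(1-s)/s$ for $0<\operatorname{Re}s<1$. Integrating over $p_1,\dots,p_d$, and then over $\lambda$, gives
$$
\int_{\mathbb R^d}G_W(v)e^{-\mathrm i\langle\xi,v\rangle}dv=h_W(\xi)\prod_x\frac{\Gamma(1-s_x)}{s_x}.\tag{7}
$$
The case $\xi=0$ shows that the integrals converge absolutely.

We now bound $|G_W-G_Q|$ in two ways. Let $r=\log(p_{\max}/p_{\min})$, so that $r\ge\|v\|_\infty$.

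For the first bound, take a non-empty $S$. Let $a=\sum_{x\in S}p_x$, and let $P$ be $p$ restricted to $S$ and normalized. By (1),
$$
\sum_y\eta\Big(\sum_{x\in S}p_xW(y|x)\Big)=a\,I(W,P)+\eta(a)+\sum_{x\in S}p_xH(W(\cdot|x)).
$$
The second term does not depend on $W$, and the third cancels in the alternating sum (6). Hence,
$$
|G_W(v)-G_Q(v)|\le q2^qe^{r}D(W,Q).\tag{8}
$$

For the second bound, let $t$ be strictly positive, since otherwise $G(t)=0$. Keep only the factors of the smallest and the largest entry in (6), and use $1-e^{-a}\le\min(1,a)$. For any $x_0$, this gives
$$
G(t)\le t_{\min}\Big(2+\log\frac{t_{\max}}{t_{\min}}\Big)
\le2q\,t_{\min}\Big(\frac{t_{\max}}{t_{\min}}\Big)^{1/(2q)}
\le2q\,t_{x_0}^{1/2}\prod_xt_x^{1/(2q)}.
$$
Take $t=p\circ w_y$, and choose $x_0$ with $p_{x_0}=p_{\min}$. Summing over $y$ by Hölder's inequality,
$$
0\le G_W(v)\le2q\,(p_{\min}/\bar p)^{1/2}\le2q\,e^{-r/(2q)}.\tag{9}
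$$
The same holds for $Q$, so the right side also bounds $|G_W-G_Q|$.

The geometric mean of the two bounds, with weight $1/(4q+2)$ on (8), is
$$
|G_W(v)-G_Q(v)|\le C\,D(W,Q)^{1/(4q+2)}e^{-r/(4q)}.
$$
This is integrable over $\mathbb R^d$. By Stirling's formula, $|\Gamma(1-s)/s|\ge ce^{-2|\operatorname{Im}s|}$ on the line $\operatorname{Re}s=1/q$. The claim now follows from (7). ∎

### D. A rank argument

*Proof of Theorem 1(b).* Let $m=\lfloor L^{1/(2d)}\rfloor+1$ and $\mathcal J=\{0,\dots,m^2-1\}^d$. Then $M\triangleq|\mathcal J|>L$.

For each $j\in\mathcal J$, give $W$ the letter proportional to $(e^{j_1/m},\dots,e^{j_d/m},1)$ whose entries have geometric mean $e^{-m}/M$. All these entries are at most $1/M$. We may therefore complete $W$ to a channel by adding letters that are each used by a single input. Then
$$
h_W(\xi)=\frac{e^{-m}}M\sum_{j\in\mathcal J}e^{\mathrm i\langle\xi,j\rangle/m}.
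$$

For a channel $V$, consider the $M\times M$ matrix with entries $h_V(2\pi(k-k')/m)$, where $k,k'\in\mathcal J$. For $V=W$, it is $e^{-m}$ times the identity. For $V=Q$, it is singular, because each letter contributes a matrix of rank at most one.

The difference of the two matrices thus has operator norm at least $e^{-m}$. So one of its entries has modulus at least $e^{-m}/M$. The corresponding $\xi$ satisfies $\|\xi\|_\infty\le2\pi m$, and Lemma 8 gives $D(W,Q)\ge e^{-Cm}$. ∎

## V. Proof of Theorem 3

Corollary 2 yields relative accuracy as long as $\log(1/Z)$ is polynomially bounded. We show that beyond this point the evolution has a nearly closed form. We then recover $P_e$ from that form by Fourier inversion.

Let $V_0=W,V_1,\dots,V_n=W_N^{(i)}$ be the intermediate channels, and put $Z_k=Z(V_k)$. If $Z_0=0$, both quantities sought are zero. We assume otherwise, and so $Z_0\ge2^{-b}$.

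### A. One polarization step

For a letter $(w_0,w_1)$ of a binary-input channel $V$, let
$$
A\triangleq|\log(w_0/w_1)|\in[0,\infty],\qquad z\triangleq1/\cosh(A/2).
$$
Draw the letter with probability $(w_0+w_1)/2$. Then $\mathbb E[z\psi(A)]=\sum\sqrt{w_0w_1}\,\psi(A)$, where letters with $z=0$ are omitted. In particular,
$$
g_V(\xi)\triangleq\mathbb E[z\cos\xi A]=\operatorname{Re}h_V(\xi),\qquad Z(V)=g_V(0),\qquad P_e(V)=\tfrac12\mathbb E[ze^{-A/2}].
$$
Fix $t=1/(8n)$, and define
$$
B(V)\triangleq\mathbb E[z\cosh(tA/2)],\qquad\rho(V)\triangleq B(V)/Z(V)^{1-t}.
$$

Let $(z_1,A_1)$ and $(z_2,A_2)$ be independent copies of $(z,A)$. Let $(z^\pm,A^\pm)$ be the corresponding variables of $V^\pm$. By the definition of $V^+$, for every even function $\psi$,
$$
\mathbb E[z^+\psi(A^+)]=\tfrac12\,\mathbb E\big[z_1z_2\big(\psi(A_1+A_2)+\psi(A_1-A_2)\big)\big].
$$
Hence,
$$
g_{V^+}=g_V^2,\qquad\rho(V^+)=\rho(V)^2.\tag{10}
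$$
By the definition of $V^-$, we may take
$$
z^-=\sqrt{z_1^2+z_2^2-z_1^2z_2^2}.
$$
Thus $\max(z_1,z_2)\le z^-\le z_1+z_2$, and $Z(V)\le Z(V^-)\le2Z(V)$.

**Lemma 9.** *If $\psi$ is non-decreasing on $[0,\infty)$, then*
$$
\frac{\mathbb E[z^-\psi(A^-)]}{Z(V^-)}\le\frac{\mathbb E[z\psi(A)]}{Z(V)}.
$$
*Consequently, $\rho(V^-)\le2^t\rho(V)$, and a minus step does not decrease $P_e/Z$.*

*Proof.* For $z^->0$, let $\chi(z_1,z_2)=z_1(1-z_2^2/2)/z^-$. Then
$$
z^-=z_1\chi(z_1,z_2)+z_2\chi(z_2,z_1).
$$
Since $(z^-/z_1)^2=1-z_2^2+z_2^2/z_1^2$, the function $\varphi(z_1)\triangleq\mathbb E[\chi(z_1,z_2)\mid z_1]$ is non-decreasing for $z_1>0$. By symmetry, and since $A^-\le A_1$,
$$
Z(V^-)=2\,\mathbb E[z\varphi(z)],\qquad\mathbb E[z^-\psi(A^-)]\le2\,\mathbb E[z\varphi(z)\psi(A)].
$$
As functions of $A$, $\varphi(z)$ is non-increasing and $\psi$ is non-decreasing. So they are non-positively correlated under the probability measure with density $z/Z(V)$. This is the claimed inequality.

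For the consequences, take $\psi(A)=\cosh(tA/2)$ and use $Z(V^-)\le2Z(V)$, and then take $\psi(A)=-e^{-A/2}$. ∎

The next lemma shows that when $\rho$ is small, a minus step nearly doubles $g$.

**Lemma 10.** *For all real $\xi$,*
$$
|g_{V^-}(\xi)-2g_V(\xi)|\le4(1+2|\xi|)^2\rho(V)Z(V).
$$

*Proof.* View $f(z)=z\cos\xi A$ as a continuous function of $z\in[0,1]$, with $f(0)=0$. On $(0,1)$,
$$
f'(z)=\cos\xi A+2\xi\sin(\xi A)\coth(A/2).
$$
Since $\coth(A/2)\le1+2/A$, we get $|f'|\le1+2|\xi|(1+2|\xi|)\le(1+2|\xi|)^2$. Also, $0\le z^--\max(z_1,z_2)\le\min(z_1,z_2)$. Hence,
$$
|f(z^-)-f(z_1)-f(z_2)|\le2(1+2|\xi|)^2\min(z_1,z_2).
$$
Finally, $z^{1-t}\le ze^{tA/2}\le2z\cosh(tA/2)$ for $z>0$. By Jensen's inequality,
$$
\mathbb E\min(z_1,z_2)\le\mathbb E[z^{1-t}]\,\mathbb E[z^t]\le2B(V)Z(V)^t=2\rho(V)Z(V).\qquad∎
$$

### B. A closed form for reliable channels

A small $Z$ does not by itself imply a small $\rho$. A very good binary symmetric channel has $\rho$ near $1/2$, and a minus step multiplies its $Z$ by about $\sqrt2$. However, the implication does hold if $Z$ became small through polarization.

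**Lemma 11.** *Let $\beta=b+48n$. If $Z_\kappa\le2^{-24n}$, then $\rho(V_k)\le Z_\kappa^{1/(2\beta)}$ for all $\kappa\le k\le n$.*

*Proof.* Let $k_0\le\kappa$ be the first index with $Z_{k_0}\le2^{-24n}$. Since $Z_{k+1}\ge Z_k^2$ and $Z_0\ge2^{-b}$, we have $Z_{k_0}\ge2^{-\beta}$.

For any channel, $e^{A/2}\le2/z$ and Jensen's inequality give $B\le2^{t-1}Z^{1-t}+Z/2$. As $t\le1/8$ and $Z_{k_0}^t\le1/8$,
$$
\rho(V_{k_0})\le2^{-7/8}+\tfrac1{16}\le2^{-5/8}.
$$

Let $j(k)$ be the number of plus steps between $V_{k_0}$ and $V_k$. By (10), a plus step doubles $\log_2\rho$. By Lemma 9, a minus step adds at most $t$ to it. Hence,
$$
\log_2\rho(V_k)\le2^{j(k)}\big(-\tfrac58+nt\big)=-2^{j(k)-1}.
$$
On the other hand, minus steps do not decrease $Z$, so $\log_2Z_\kappa\ge-\beta2^{j(\kappa)}$. The claim follows, since $j(k)\ge j(\kappa)$. ∎

**Lemma 12.** *Let $K\ge1$ be an integer. In time $\operatorname{poly}(n,b,K)$, one can compute a rational channel $Q$, an integer $0\le a\le N$, and a power of two $J\le N$, such that $\tilde g\triangleq2^ag_Q^J$ satisfies*
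$$
|g_{V_n}(\xi)-\tilde g(\xi)|\le2^{-K}\tilde g(0)\qquad\text{for all }|\xi|\le K.
$$

*Proof.* Let $\delta=2^{-K}3^{-n}$. Choose an integer $M\ge24n$, of order $\beta(K+n)$, such that
$$
4(1+2K)^2\,2^{-M/(2\beta)}\le\delta.\tag{11}
$$
By Corollary 2 and Lemma 8, we can estimate each of $Z_0,\dots,Z_n$ to within $2^{-M-2}$ in polynomial time. Let $\kappa$ be the first index whose estimate is at most $2^{-M-1}$. If there is none, let $\kappa=n$.

Either $\kappa=n$ or $Z_\kappa\le2^{-M}$. Also, either $\kappa=0$ or $Z_{\kappa-1}\ge2^{-M-2}$, and so $Z_\kappa\ge2^{-2M-4-b}$. By this lower bound, Corollary 2 and Lemma 8 provide, in polynomial time, a channel $Q$ with
$$
|g_{V_\kappa}(\xi)-g_Q(\xi)|\le\delta Z_\kappa/2\qquad\text{for all }|\xi|\le K.
$$

Put $\tilde g_\kappa=g_Q$. For $\kappa\le k<n$, let $\tilde g_{k+1}=\tilde g_k^2$ at a plus step, and $\tilde g_{k+1}=2\tilde g_k$ at a minus step. Then $\tilde g_n$ has the required form, and $|\tilde g_k|\le\tilde g_k(0)$. Let
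$$
e_k\triangleq\max_{|\xi|\le K}\frac{|g_{V_k}(\xi)-\tilde g_k(\xi)|}{\tilde g_k(0)}.
$$
Since $Z(Q)\ge Z_\kappa/2$, we have $e_\kappa\le\delta$.

Suppose that $e_k\le1$, so that $Z_k\le2\tilde g_k(0)$. At a plus step, (10) gives $e_{k+1}\le e_k(2+e_k)\le3e_k$. At a minus step, Lemmas 10 and 11 and (11) give
$$
e_{k+1}\le e_k+4(1+2K)^2\rho(V_k)\le e_k+\delta.
$$
By induction, $e_k\le3^{k-\kappa}\delta\le2^{-K}$. ∎

*Proof of Theorem 3(a).* Apply Lemma 12 with $K=\lceil\log_2(8/\varepsilon)\rceil$, and evaluate $\tilde g(0)=2^aZ(Q)^J$. To do so, compute $Z(Q)$ to $O(n+K)$ significant bits, and square it $\log_2J\le n$ times at that precision. ∎

### C. Recovering the misdecoding probability

Since $e^{-|A|/2}=\frac2\pi\int_{\mathbb R}\frac{\cos\xi A}{1+4\xi^2}\,d\xi$, we have
$$
P_e(V)=\frac1\pi\int_{\mathbb R}\frac{g_V(\xi)}{1+4\xi^2}\,d\xi.\tag{12}
$$
The error in Lemma 12 is relative to $Z_n$. We thus need to know that $P_e(V_n)$ is not much smaller than $Z_n$.

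**Lemma 13.** $P_e(V_n)\ge2^{-b-n-5}Z_n$.

*Proof.* For $W$, every finite value of $A$ is at most $b\log2$. Hence $P_e(W)/Z(W)\ge2^{-b/2-1}$.

A step at most doubles the largest finite value of $A$. So for every $V_k$, this value is at most $bN$, and $g_{V_k}(\xi)\ge Z_k/2$ for $|\xi|\le1/(bN)$. By (10) and (12),
$$
P_e(V_k^+)\ge\frac1\pi\cdot\frac2{bN}\cdot\frac{Z_k^2}{4\cdot5}\ge\frac{Z(V_k^+)}{32\,bN}.
$$
The claimed bound on $P_e/Z$ therefore holds initially, and after every plus step. By Lemma 9, minus steps preserve it. ∎

The exponent $J$ can be as large as $N$, so the integrand may have very narrow peaks. The next lemma avoids the use of a fine grid.

**Lemma 14.** *Let $p$ and $\varpi$ be polynomials, given by their lists of rational coefficients, with $|p|,|\varpi|\le1$ on $[-K,K]$. Let $J$ be a power of two. Then $\int_{-K}^Kp^J\varpi$ can be computed to within $\delta$ in time polynomial in the lengths of the lists, $K$, $\log J$ and $\log(1/\delta)$.*

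*Proof.* The case $J=1$ is immediate. Otherwise, write $p^J=(1-u)^H$, where $H=J/2$ and $u=1-p^2\in[0,1]$. Let $\Lambda=\lceil\log((2K+1)/\delta)\rceil$, and let
$$
S=\{\xi\in[-K,K]:Hu(\xi)\le\Lambda\}.
$$
Outside $S$, we have $p^J\le e^{-\Lambda}$. On $S$, Taylor's theorem with $k=6\Lambda$ gives
$$
\Big|(1-u)^H-\sum_{l<k}\binom Hl(-u)^l\Big|\le\binom Hku^k\le\Big(\frac{e\Lambda}k\Big)^k\le e^{-\Lambda}.
$$

The set $S$ is a union of polynomially many intervals. Their endpoints are $\pm K$ or real roots of the rational polynomial $Hu-\Lambda$. Such roots can be isolated, and refined to any given number of bits, in polynomial time [24, Chapter 10].

Shrink the intervals to have rational endpoints, discarding a total length of at most $e^{-\Lambda}$. On what remains, integrate the truncated sum times $\varpi$ exactly. The total error is at most $(2K+1)e^{-\Lambda}\le\delta$. ∎

*Proof of Theorem 3(b).* We first damp the tail of (12). Let $\sigma=\varepsilon/8$ and
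$$
\omega(\xi)\triangleq\frac{e^{-\sigma^2\xi^2/2}}{\pi(1+4\xi^2)}.
$$
If $\nu$ is an independent standard Gaussian, then
$$
P_\sigma\triangleq\int_{\mathbb R}g_{V_n}\omega=\tfrac12\,\mathbb E\big[ze^{-|A+\sigma\nu|/2}\big].
$$
Since $\mathbb Ee^{-\sigma|\nu|/2}\ge e^{-\sigma}$ and $\mathbb Ee^{\sigma|\nu|/2}\le e^\sigma$, the ratio $P_\sigma/P_e(V_n)$ lies in $[e^{-\sigma},e^\sigma]$.

Let $\delta=\varepsilon2^{-b-n-10}$. Choose an integer $K=O(\sigma^{-1}\log(1/\delta))$ such that $2^{-K}\le\delta$ and $e^{-\sigma^2K^2/2}\le\delta$. Apply Lemma 12, and put
$$
\gamma\triangleq g_Q/Z(Q),\qquad\mathcal I\triangleq\int_{-K}^K\gamma^J\omega.
$$
We have $|g_{V_n}|\le Z_n$, $\int\omega\le1/2$, and $\tilde g(0)\le2Z_n$. Treating $|\xi|>K$ and $|\xi|\le K$ separately gives
$$
|P_\sigma-\tilde g(0)\,\mathcal I|\le2\delta Z_n.
$$

Next, we compute $\mathcal I$. The function $\gamma$ is a convex combination of cosines, whose frequencies are at most the size of $Q$. Truncate its Taylor series, round the coefficients, and scale down slightly. In polynomial time, this gives a rational polynomial $p$ with $|p|\le1$ and $|p-\gamma|\le\delta/(8KN)$ on $[-K,K]$. Hence $|p^J-\gamma^J|\le\delta/(8K)$ there.

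Likewise, we obtain a rational polynomial $\varpi$ within $\delta/(8K)$ of $\omega$ on $[-K,K]$. For this, use the Taylor series of the Gaussian factor, and expand $1/(1+4\xi^2)$ as a geometric series in $1-(1+4\xi^2)/(1+4K^2)$. Lemma 14, with accuracy $\delta/2$, now yields $\hat{\mathcal I}$ with $|\hat{\mathcal I}-\mathcal I|\le\delta$.

By Lemma 13,
$$
|P_\sigma-\tilde g(0)\,\hat{\mathcal I}|\le4\delta Z_n\le\tfrac\varepsilon8P_e(V_n).
$$
We output $\tilde g(0)\hat{\mathcal I}$, with $\tilde g(0)$ evaluated up to a factor $1\pm\varepsilon/8$ as in part (a). The result is within a factor $1\pm\varepsilon$ of $P_e(V_n)$. ∎

## VI. Proof of Proposition 5

Counting the perfect matchings of a bipartite graph is $\#\mathrm P$-complete [25]. By adding disjoint edges, assume that each side has $N-1$ vertices, where $N$ is a power of two. Label the vertices by the first $2(N-1)$ primes, and let $R$ be their product. For an edge $e$, let $r_e$ be the product of its two labels.

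For positive rationals $x$ and $r$, take the vectors $(r_e,1)$ and $(1,r_e)$ for each edge $e$, together with $x(r,1)$ and $x(1,r)$. They sum to $\Sigma\mathbf 1$ for some $\Sigma$. Dividing them by $\Sigma$ gives a symmetric channel $W$. By symmetry, the all-plus channel $W_N^{(N)}$ is equivalent to $N$ uses of $W$ on the same input. Hence,
$$
2\Sigma^NP_e(W_N^{(N)})=\sum\min(\alpha,\alpha'),
$$
where $(\alpha,\alpha')$ runs over the entrywise products of all $N$-tuples of the above vectors. This number has a known denominator of polynomial length. The assumed algorithm would therefore determine it exactly, in polynomial time.

The right side is a polynomial in $x$ of degree at most $N$. By interpolation we obtain its linear coefficient, which is $2N\Phi(r)$, where
$$
\Phi(r)\triangleq\sum\min(\alpha,r\alpha').
$$
This last sum is over the $(N-1)$-tuples of edge vectors.

The function $\Phi$ is piecewise linear. At $r=R$, its slope drops by the sum of $\alpha'$ over the tuples with $\alpha=R\alpha'$. Now, $\alpha$ has at most $2(N-1)$ prime factors, counted with multiplicity, and $R$ has exactly that many. So such a tuple has $\alpha'=1$ and $\alpha=R$. That is, it is an ordered perfect matching.

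Every other breakpoint $\alpha/\alpha'$ is at distance at least $1/\alpha'\ge\tau\triangleq R^{-N}$ from $R$. The number of perfect matchings is therefore
$$
\frac{2\Phi(R)-\Phi(R+\tau)-\Phi(R-\tau)}{\tau\,(N-1)!}.\qquad∎
$$
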